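\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\Db}{\bar D}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Fully bubbling solutions of $SU(n+1)$ Toda systems:\\ the local profile without linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lin, Wei and Zhang proved that fully bubbling solutions of a singular $SU(n+1)$ Toda system on a disc are sharply approximated by global solutions. We give a short, self-contained proof. The approximating solution is obtained from a matrix function that is almost holomorphic, and hence almost constant by Liouville's theorem. Neither the classification of global solutions nor the non-degeneracy of the linearized system is used. The linear error bound, previously stated for source strengths above $-3/4$, is obtained for all strengths above $-1$.
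\end{abstract}

\section{Introduction}

On a compact Riemann surface $\Sigma$, carrying a conformal metric of Gauss curvature $K_\Sigma$, the $SU(n+1)$ Toda system reads
\begin{equation}\label{toda}
\Delta u_i+\sum_{j=1}^n a_{ij}h_je^{u_j}-K_\Sigma=4\pi\sum_l\gamma_{il}\delta_{q_l},\qquad i=1,\dots,n.
\end{equation}
The $h_j$ are positive functions and $\delta_q$ is the unit mass at $q$. The Cartan matrix $A=(a_{ij})$ has entries $a_{ii}=2$, $a_{ij}=-1$ if $|i-j|=1$, and $a_{ij}=0$ otherwise. It is positive definite.

For $n=1$, (\ref{toda}) prescribes the curvature of a metric with conical points. For larger $n$ it arises in non-abelian Chern--Simons theory. When $h_j\equiv1$ it is the integrable system attached to holomorphic curves in $\mathbb{CP}^n$, see \cite{LS}. The solutions of finite mass in the plane were classified by Jost--Wang \cite{JW} in the absence of sources (see also Eremenko \cite{E}), and by Lin--Wei--Ye \cite{LWY} for one source.

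A priori estimates for (\ref{toda}) depend on knowing the shape of solutions near a blowup point. For a single equation this shape was found by Li \cite{Li}, refined by Chen--Lin \cite{CL}, and determined at a singular source by Bartolucci--Chen--Lin--Tarantello \cite{BCLT}. For systems the basic case is full bubbling, in which no component is lost after rescaling. Jost--Lin--Wang \cite{JLW} and Lin--Wei--Zhao \cite{LWZhao} treated it for $n=2$ without sources. The general case is the main theorem of Lin--Wei--Zhang \cite{LWZ}, which is in turn the starting point of the vanishing estimates in \cite{Z}. The aim of this article is a simpler proof of that theorem.

The question is local. With $B_r$ the disc of radius $r$ about the origin, consider solutions $u^k=(u_1^k,\dots,u_n^k)$ of
\begin{equation}\label{local}
\Delta u_i^k+\sum_{j=1}^na_{ij}h_j^ke^{u_j^k}=4\pi\gamma_i\delta_0\quad\text{in }B_1\subset\R^2,
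\end{equation}
whose regular parts $\tilde u_i^k=u_i^k-2\gamma_i\log|x|$ are continuous on $\overline B_1$. Constants never depend on $k$ unless we say so. The hypotheses are, for each $i$,
\[
(H)\qquad
\begin{array}{rl}
(i)& C^{-1}\le h_i^k\le C,\quad \|h_i^k\|_{C^2(B_1)}\le C,\quad h_i^k(0)=1;\\[2pt]
(ii)& \mu_i:=1+\gamma_i>0;\\[2pt]
(iii)& \int_{B_1}h_i^ke^{u_i^k}\le C;\\[2pt]
(iv)& \text{the oscillation of $u_i^k$ on $\partial B_1$ is at most $C$;}\\[2pt]
(v)& \text{$0$ is the only blowup point: $u_i^k\le C(r)$ on $\overline B_1\setminus B_r$ for $0<r<1$.}
\end{array}
\]
Define the scale $\epsilon_k\to0$ and the rescaled solutions by
\begin{equation}\label{scale}
-2\log\epsilon_k=\max_i\max_{\overline B_1}\frac{\tilde u_i^k}{\mu_i},\qquad
\tilde v_i^k(y)=\tilde u_i^k(\epsilon_ky)+2\mu_i\log\epsilon_k .
\end{equation}
Thus $\tilde v_i^k\le0$ for $|y|\le\epsilon_k^{-1}$.

\begin{defin}
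The sequence $u^k$ is \emph{fully bubbling} if $\tilde v^k$ converges locally uniformly in $\R^2$ to a solution $\tilde v$ of
\begin{equation}\label{limit}
\Delta\tilde v_i+\sum_{j=1}^na_{ij}|y|^{2\gamma_j}e^{\tilde v_j}=0\quad\text{in }\R^2,\qquad
\int_{\R^2}|y|^{2\gamma_i}e^{\tilde v_i}<\infty,\qquad i=1,\dots,n.
\end{equation}
\end{defin}

In \cite{LWZ} the convergence is required in $C^{1,\alpha}_{loc}$, which we shall not need.

\begin{thm}\label{main}
Suppose that $u^k$ satisfies $(H)$ and is fully bubbling. Then there are global solutions $U^k$ of
\begin{equation}\label{global}
\Delta U_i^k+\sum_{j=1}^na_{ij}e^{U_j^k}=4\pi\gamma_i\delta_0\quad\text{in }\R^2,\qquad i=1,\dots,n,
\end{equation}
with regular parts $\tilde U_i^k=U_i^k-2\gamma_i\log|x|$, such that for all $i$ and all $|y|\le\epsilon_k^{-1}$,
\begin{gather}
|u_i^k(\epsilon_ky)-U_i^k(\epsilon_ky)|\le C\epsilon_k(1+|y|),\label{est1}\\
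\big|\tilde U_i^k(\epsilon_ky)+2(1+\gamma_i)\log\epsilon_k+2(2+\gamma_i+\gamma_{n+1-i})\log(1+|y|)\big|\le C.\label{est2}
\end{gather}
\end{thm}

In \cite{LWZ}, (\ref{est1}) is stated for $\min_i\gamma_i>-\frac34$. In the remaining range the bound given there is $C(\sigma)\epsilon_k^\sigma(1+|y|)^\sigma$, with $0<\sigma<2\min_i\mu_i\le\frac12$. That bound follows from (\ref{est1}), because $\epsilon_k(1+|y|)$ is bounded. Combining (\ref{est1}) and (\ref{est2}) gives, as in \cite{LWZ}:

\begin{cor}
Under the same assumptions, for all $i$ and all $|y|\le\epsilon_k^{-1}$,
\[
\big|\tilde v_i^k(y)+2(2+\gamma_i+\gamma_{n+1-i})\log(1+|y|)\big|\le C .
\]
\end{cor}

\begin{rem}
We read ``$0$ is the only blowup point'' as also excluding blowup at $\partial B_1$. Any sequence obeying (\ref{est1}) and (\ref{est2}) has this property. If the bound in $(v)$ is assumed only on compact subsets of the open punctured disc, Green's formula gives $(iv)$ on every circle $|x|=r_0<1$. The proof below then gives the estimates for $|y|\le r_0\epsilon_k^{-1}$.
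\end{rem}

The proof in \cite{LWZ}, the only earlier one known to us, has three inputs: the classification theorem of \cite{LWY}, the non-degeneracy theorem of \cite{LWY}, and a decay estimate from \cite{LWZ2}. The solution $U^k$ is selected by interpolation at $n^2+2n$ points, whose construction takes a section of its own. The error is then estimated by a second blowup argument, in two cases, which ends at the linearized system.

Here $U^k$ is constructed directly, and no theorem on Toda systems is quoted. By taking $n$ Cauchy transforms we attach to the rescaled solution a positive Hermitian matrix $G$, whose leading principal minors determine the solution. The matrix $J=y(\partial_yG)G^{-1}$ is bounded, and it is holomorphic up to an error $O(\epsilon_k)$. By Liouville's theorem it is nearly constant. When $J$ is exactly constant, $G$ is explicit and gives a global solution. This yields (\ref{est1}) on fixed annuli. Near $0$ and $\infty$ the nonlinearity is small and can be absorbed.

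Several ingredients are borrowed. Lemma \ref{algebra} is a form of the classical zero curvature representation and Gauss decomposition of Leznov--Saveliev \cite{LS}. The solutions in Lemma \ref{explicit} are those of \cite{LWY}. Applying Liouville's theorem to holomorphic invariants, and then restricting parameters by monodromy, goes back to the classification proofs in \cite{JW,LWY}. Nie \cite{N} recently used these invariants to compute local masses for constant coefficients, and pointed out that variable coefficients destroy their holomorphicity. Our decay estimate follows the strategy of \cite{BCLT,LWZ2}, which combines potentials with a Pohozaev identity. We derive that identity by symmetrization, as Ohtsuka--Suzuki \cite{OS} do.

The new point is to make the classification argument quantitative. The classical invariants contain up to $n+1$ derivatives of the solution. We obtain $J$ by integration instead, so that its failure to be holomorphic involves no derivative of the coefficients.

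Section two collects three elementary lemmas. Section three proves Theorem \ref{main} from a rough decay estimate. That estimate is independent of the matrix argument and is proved in section four.

\section{Some facts on Hermitian matrices and the Cauchy transform}

Identify $\R^2$ with $\C$, let $\C^*=\C\setminus\{0\}$, and put $D=y\partial_y$, $\Db=\bar y\partial_{\bar y}$. Then $4D\Db=|y|^2\Delta$. Apart from $A$, matrices have rows and columns indexed by $0,\dots,n$. Let $E$ be the matrix with $E_{i-1,i}=1$ for $1\le i\le n$ and all other entries zero.

A positive definite Hermitian matrix factors uniquely as $G=N\Lambda N^*$, where $N$ is lower triangular with ones on the diagonal and $\Lambda=\diag(\lambda_0,\dots,\lambda_n)>0$. Its leading principal minor of order $l$ is $\tau_l=\lambda_0\cdots\lambda_{l-1}$, with $\tau_0=1$. Set
\[
p_i=p_i(G)=\frac{\lambda_i}{\lambda_{i-1}}=\frac{\tau_{i-1}\tau_{i+1}}{\tau_i^2}\quad(1\le i\le n),\qquad p_0=p_{n+1}=0 .
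\]
When $N$ and $\Lambda$ are functions in $W^{2,q}_{loc}(\C^*)$, $q>2$, we also set
\[
J=(DG)G^{-1},\qquad Z=(D\Lambda)\Lambda^{-1},\qquad Q=\Lambda E^*\Lambda^{-1},\qquad F=\Db Z-[E,Q].
\]
The last three depend only on $\Lambda$. The only nonzero entries of $Q$ are $Q_{i,i-1}=p_i$, and $DQ=[Z,Q]$. The matrix $F$ is diagonal, with
\begin{equation}\label{F}
F_{jj}=D\Db\log\lambda_j-p_{j+1}+p_j .
\end{equation}

\begin{lem}\label{algebra}
If $J-E$ is lower triangular, then $\Db N=NQ$. Whenever $\Db N=NQ$, we have
\begin{equation}\label{J}
J=(DN)N^{-1}+N(Z+E)N^{-1}\qquad\text{and}\qquad \Db J=NFN^{-1}.
\end{equation}
\end{lem}

\begin{proof}
Differentiating $G=N\Lambda N^*$ gives
\[
N^{-1}JN=N^{-1}DN+Z+\Lambda(N^{-1}\Db N)^*\Lambda^{-1}.
\]
The three terms on the right are strictly lower triangular, diagonal, and strictly upper triangular. The third equals $E$ exactly when $\Db N=NQ$. If $J-E$ is lower triangular, so is $N^{-1}JN-E$. This proves the first assertion and the formula for $J$. Using $\Db N=NQ$ and $DQ=[Z,Q]$, we then find
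\[
N^{-1}(\Db J)N=DQ+\Db Z+[Q,Z+E]=F.\qedhere
\]
\end{proof}

Next we introduce the logarithmic potential and the Cauchy transform, both normalized at the origin. With $d\eta$ and $d\zeta$ denoting area, let
\begin{gather*}
Tg(y)=\frac1{2\pi}\int_{\C}\log\frac{|\eta|}{|y-\eta|}\,g(\eta)\,d\eta,\\
\cC g(y)=\frac1\pi\int_{\C}\frac{y}{y-\eta}\,g(\eta)\frac{d\eta}{|\eta|^2}
=\frac1\pi\int_{\C}\frac{g(y\zeta)}{1-\zeta}\frac{d\zeta}{|\zeta|^2}.
\end{gather*}
They satisfy $-\Delta Tg=g$ and $\Db\,\cC g=g$. For a number $0<\kappa<\min\{1,\mu_1,\dots,\mu_n\}$, on which constants may depend, put
\[
\omega(y)=\min\{|y|^\kappa,|y|^{-\kappa}\}.
\]

\begin{lem}\label{cauchy}
\begin{itemize}
\item[(a)] If $|g|\le|y|^s$ with $0<s<1$, then $|\cC g|\le C_s|y|^s$.
\item[(b)] If $|g|\le\omega$, then $|\cC g|\le C\min\{1,|y|^\kappa\}$. If also $g\in C^1(\C^*)$ and $|y||\nabla g|\le\omega$, then $\cC g\in C^1(\C^*)$ and $|y||\nabla\cC g|$ obeys the same bound.
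\item[(c)] If $g$ is real and $|y|^2|g|\le\omega$, then $DTg=-\frac14\cC(|y|^2g)$ and $|Tg|\le C\log(2+|y|)$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) holds because $|\zeta|^{s-2}|1-\zeta|^{-1}$ is integrable. It gives the bound $C|y|^\kappa$ in (b). For the bound $C$, use $|g|\le1$ where $|1-\zeta|<\frac12$, and $\int\omega|\eta|^{-2}d\eta<\infty$ elsewhere. Differentiating the $\zeta$-integral shows that $\cC$ commutes with $D$ and $\Db$, which completes (b). The formula in (c) comes from differentiating the kernel. The bound then follows from (b) and $Tg(0)=0$ by integrating along rays.
\end{proof}

Finally we write down global solutions. Define $\beta_0<\dots<\beta_n$ by $\beta_i-\beta_{i-1}=\mu_i$ and $\sum_j\beta_j=0$. Put
\[
\beta=\diag(\beta_0,\dots,\beta_n),\qquad J_0=\beta+E,\qquad P_{lj}=\prod_{0\le s<l}(\beta_j-\beta_s).
\]
Then $J_0P=P\beta$. The entry $P_{lj}$ is the value at $\beta_j$ of a monic polynomial of degree $l$. So the minor $P_S$, formed from a set $S$ of columns and the first $|S|$ rows, is a nonzero Vandermonde determinant. In particular $P$ is invertible.

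\begin{lem}\label{explicit}
Let $M$ be a constant Hermitian matrix such that $C_0^{-1}I\le M\le C_0I$, and $M_{jl}=0$ whenever $\beta_j-\beta_l\notin\mathbb Z$. Then
\[
G_M(y)=Py^\beta M(Py^\beta)^*
\]
is single valued on $\C^*$. The functions $W_i$ defined by $\frac14|y|^{2\mu_i}e^{W_i}=p_i(G_M)$ extend continuously to $0$, solve (\ref{limit}), and satisfy
\begin{gather}
|W_i+2(\mu_i+\mu_{n+1-i})\log(1+|y|)|\le C(C_0,\mu_1,\dots,\mu_n),\label{W1}\\
W_i=W_i(0)+\sum_ja_{ij}T\big(|y|^{2\gamma_j}e^{W_j}\big).\label{W2}
\end{gather}
\end{lem}

\begin{proof}
The entries of $y^\beta M(y^\beta)^*$ are $M_{jl}|y|^{2\beta_l}y^{\beta_j-\beta_l}$, so they are single valued. Since $DG_M=J_0G_M$, Lemma \ref{algebra} gives $F=0$. Subtracting consecutive entries in (\ref{F}) yields $D\Db\log p_i+\sum_ja_{ij}p_j=0$. This is the equation in (\ref{limit}) on $\C^*$.

The determinant is monotone on positive matrices, so the principal minors of $G_M$ are comparable to those of $G_I$. By the Cauchy--Binet formula,
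\[
\tau_l\asymp\sum_{|S|=l}P_S^2\prod_{j\in S}|y|^{2\beta_j}.
\]
Keeping the largest term, we get $\lambda_j\asymp|y|^{2\beta_j}$ for $|y|\le1$ and $\lambda_j\asymp|y|^{2\beta_{n-j}}$ for $|y|\ge1$. Thus $p_i\asymp|y|^{2\mu_i}$ and $p_i\asymp|y|^{-2\mu_{n+1-i}}$ in these two regions, which is (\ref{W1}).

Now $W_i-\sum_ja_{ij}T(|y|^{2\gamma_j}e^{W_j})$ is harmonic in $\C^*$ and is $O(\log(2+|y|))$, so it is constant. This gives (\ref{W2}) and the equation across $0$.
\end{proof}

\section{The proof of Theorem \ref{main}}

For each fixed $k$, the estimates hold with some finite constant: rescale any solution from Lemma \ref{explicit}. If the theorem failed, the best constants would tend to infinity along a subsequence. It is therefore enough to prove the theorem after passing to a subsequence.

We first replace $\tilde v^k$ by a solution of a perturbed system on the whole plane. The following statement is proved in section four.

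\begin{prop}\label{decay}
Along a subsequence, and for some $\kappa$ as above, there are continuous functions $w_i^k$ and measurable functions $K_i^k$ on $\R^2$ such that
\begin{gather}
|\tilde v_i^k-w_i^k|\le C\epsilon_k|y|\qquad\text{for }|y|\le\epsilon_k^{-1},\label{w1}\\
w_i^k=\tilde v_i^k(0)+\sum_ja_{ij}T\big(K_j^k|y|^{2\gamma_j}e^{w_j^k}\big)\qquad\text{in }\R^2,\label{w2}\\
|K_i^k-1|\le C\min\{1,\epsilon_k|y|\},\qquad |y|^{2\mu_i}e^{w_i^k}\le C\omega\qquad\text{in }\R^2.\label{w3}
\end{gather}
\end{prop}

We drop the index $k$ and put $p_i=\frac14|y|^{2\mu_i}e^{w_i}$, with $p_0=p_{n+1}=0$. By (\ref{w2}), $w\in W^{2,q}_{loc}(\C^*)$ for every $q<\infty$. Since $\tilde v^k(0)$ converges, Lemma \ref{cauchy}(c) gives
\begin{equation}\label{Dw}
Dw_i=-\sum_ja_{ij}\,\cC(K_jp_j),\qquad |w|\le C\log(2+|y|).
\end{equation}

\medskip
\noindent{\bf Step one: an almost constant matrix.}
Let $\Lambda$ be the positive diagonal matrix with $\lambda_i/\lambda_{i-1}=p_i$ and $\det\Lambda=1$. Then
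\begin{equation}\label{Z}
Z_{jj}=D\log\lambda_j=\beta_j+\cC(K_{j+1}p_{j+1}-K_jp_j).
\end{equation}
Indeed, both sides sum to zero over $j$, and by (\ref{Dw}) they have the same consecutive differences. So $Z$ is bounded and tends to $\beta$ at the origin. Since $Q$ is real and $DQ=[Z,Q]$, it follows that $|Q|+|y||\nabla Q|\le C\omega$. By (\ref{F}), (\ref{Z}) and (\ref{w3}),
\begin{equation}\label{Fsmall}
F_{jj}=(K_{j+1}-1)p_{j+1}-(K_j-1)p_j,\qquad |F|\le C\min\{\omega,\ \epsilon|y|^{1-\kappa}\}.
\end{equation}

To solve $\Db N=NQ$, set
\[
N_0=I,\qquad N_{l+1}=\cC(N_lQ),\qquad N=N_0+\dots+N_n .
\]
The nonzero entries of $N_l$ lie on the $l$-th subdiagonal. Hence $N_nQ=0$ and $\Db N=NQ$. By Lemma \ref{cauchy}(b) and induction on $l$, we have $N\in C^1(\C^*)$ and
\[
|N-I|+|y||\nabla N|\le C\min\{1,|y|^\kappa\}.
\]
The inverse $N^{-1}$ is bounded because $\det N=1$, and $N\in W^{2,q}_{loc}(\C^*)$ because $\Db N=NQ$ is $C^1$.

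Now let $G=N\Lambda N^*$, so that $p_i(G)=p_i$. By (\ref{J}), $J$ is bounded and tends to $J_0$ at the origin, and $J-\cC(NFN^{-1})$ is holomorphic in $\C^*$. By (\ref{Fsmall}) and Lemma \ref{cauchy}(b), this difference is also bounded and tends to $J_0$ at the origin. By Liouville's theorem it equals $J_0$. Lemma \ref{cauchy}(a) and (\ref{Fsmall}) then give
\begin{equation}\label{key}
|J-J_0|\le C\epsilon|y|^{1-\kappa}.
\end{equation}

\medskip
\noindent{\bf Step two: the global solution.}
For $L\ge2$ let $\Omega_L=\{L^{-1}\le|y|\le L\}$. By (\ref{Dw}) and the bounds on $N^{\pm1}$, we have $C_L^{-1}I\le G\le C_LI$ on $\Omega_L$. Define a Hermitian matrix $Y(t)$, $t\in\C$, by
\[
G(e^t)=Pe^{t\beta}\,Y(t)\,(Pe^{t\beta})^* .
\]
Differentiating in $t$ and using $J_0P=P\beta$, we obtain
\[
Pe^{t\beta}\,(\partial_tY)\,(Pe^{t\beta})^*=(J-J_0)G,\qquad \partial_{\bar t}Y=(\partial_tY)^* .
\]
So (\ref{key}) implies
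\begin{equation}\label{Y}
|Y(t)-Y(0)|\le C_L\epsilon\qquad\text{for }|\operatorname{Re}t|\le\log L,\quad|\operatorname{Im}t|\le2\pi .
\end{equation}
Because $G$ is single valued,
\[
Y_{jl}(2\pi\sqrt{-1})=e^{2\pi\sqrt{-1}(\beta_l-\beta_j)}\,Y_{jl}(0).
\]
Comparing this with (\ref{Y}) for $L=2$ shows that $|Y_{jl}(0)|\le C\epsilon$ whenever $\beta_j-\beta_l\notin\mathbb Z$.

Let $M$ be the matrix $Y(0)$ with these entries replaced by zero. If the indices are grouped by the class of $\beta_j$ modulo $\mathbb Z$, then $M$ is block diagonal, and its blocks are principal submatrices of $Y(0)$. Hence $C^{-1}I\le M\le CI$. Let $W$ be the global solution that Lemma \ref{explicit} attaches to $M$. It does not depend on $L$.

By (\ref{Y}), $|G-G_M|\le C_L\epsilon$ on $\Omega_L$. The functions $G\mapsto\log p_i(G)$ are Lipschitz on compact sets of positive definite matrices. Therefore $\phi=w-W$ satisfies
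\begin{equation}\label{annulus}
|\phi|\le C_L\epsilon\qquad\text{on }\Omega_L .
\end{equation}

\medskip
\noindent{\bf Step three: from annuli to the plane.}
The number $\|\phi\|=\sup_{\R^2}|\phi|/(1+|y|)$ is finite, by (\ref{W1}) and (\ref{Dw}). Put $\hat p_j=p_j(G_M)$, so that $\hat p_j\le C\omega$ and $p_j=\hat p_je^{\phi_j}$. By (\ref{W2}) and (\ref{Dw}),
\[
D\phi_i=-\sum_ja_{ij}\,\cC(K_jp_j-\hat p_j).
\]
Moreover,
\[
|K_jp_j-\hat p_j|\le|K_j-1|\,p_j+\max\{p_j,\hat p_j\}\,|\phi_j|\le C\omega\,(\epsilon|y|+|\phi|).
\]
On $\Omega_L$ we use (\ref{annulus}), and off $\Omega_L$ we use $\omega\le L^{-\kappa/2}\omega^{1/2}$. Since $\omega^{1/2}(1+|y|)\le|y|^{\kappa/2}+|y|^{1-\kappa/2}$, we get
\[
|K_jp_j-\hat p_j|\le\big(C_L\epsilon+CL^{-\kappa/2}\|\phi\|\big)\big(|y|^{\kappa/2}+|y|^{1-\kappa/2}\big),
\]
where $C$ does not depend on $L$. By Lemma \ref{cauchy}(a), $|y||\nabla\phi|=2|D\phi|$ obeys a bound of the same form. Integrate along rays, inward and outward from the unit circle, where (\ref{annulus}) holds. The result is
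\[
\|\phi\|\le C_L\epsilon+CL^{-\kappa/2}\|\phi\| .
\]
Fixing $L$ with $CL^{-\kappa/2}\le\frac12$, we conclude that $|w-W|\le C\epsilon(1+|y|)$ in $\R^2$.

Restore the index $k$ and set
\[
U_i^k(x)=W_i^k(x/\epsilon_k)-2\mu_i\log\epsilon_k+2\gamma_i\log|x| .
\]
This solves (\ref{global}), and $u^k(\epsilon_ky)-U^k(\epsilon_ky)=\tilde v^k(y)-W^k(y)$. So (\ref{est1}) follows from (\ref{w1}) and the bound just proved, while (\ref{est2}) is (\ref{W1}). This proves Theorem \ref{main}. \qed

\section{The decay of fully bubbling solutions}

It remains to prove Proposition \ref{decay}. We need one estimate for potentials.

\begin{lem}\label{log}
Let $\gamma>-1$ and $L\ge1$. Suppose $0\le g\le C_0|y|^{2\gamma}$ in $\R^2$ and $\int_{|y|>L}g\le\delta$. Then
\[
\Big|Tg(y)+\frac{\log(2+|y|)}{2\pi}\int_{B_L}g\Big|\le(2+|\gamma|)\,\delta\log(2+|y|)+C(\gamma,C_0,L).
\]
\end{lem}

\begin{proof}
Put $R=2+|y|$ and $a=1+|\gamma|$. The integral $\int_{B_L}\log\frac{R|\eta|}{|y-\eta|}\,g\,d\eta$ is bounded by H\"older's inequality, since $|\eta|^{2\gamma}\in L^q(B_L)$ for some $q>1$. Now let $|\eta|>L$. Where $|y-\eta|\ge R^{-a}$, we have $R^{-1}\le|\eta|/|y-\eta|\le R^{a+1}$, so this region contributes at most $(a+1)\delta\log R$. Where $|y-\eta|<R^{-a}$, we have $1\le|\eta|\le R$ and $g\le C_0R^{2|\gamma|}$, so this region contributes at most $CR^{2|\gamma|-2a}\log R\le C$.
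\end{proof}

\noindent{\bf Proof of Proposition \ref{decay}.}
Let $g_i^k=h_i^ke^{u_i^k}$, extended by zero outside $B_1$, and put
\[
f_i^k(y)=\epsilon_k^2g_i^k(\epsilon_ky),\qquad f_i=|y|^{2\gamma_i}e^{\tilde v_i},\qquad m_i=\frac1{2\pi}\int_{\R^2}f_i,\qquad b=Am .
\]
For $|y|<\epsilon_k^{-1}$ we have $f_i^k=h_i^k(\epsilon_ky)|y|^{2\gamma_i}e^{\tilde v_i^k}$. Since $\tilde v_i^k\le0$, it follows that $f_i^k\le C|y|^{2\gamma_i}$ everywhere. Also $f_i^k\to f_i$ in $L^1_{loc}$.

\medskip
\noindent{\bf Step one: removing the boundary.}
For $0<r\le1$ let
\[
\psi_r^k=\tilde u^k-\tilde u^k(0)-A\,T(g^k1_{B_r}).
\]
After rescaling, this reads
\begin{equation}\label{rep}
\tilde v^k(y)=\tilde v^k(0)+A\,T\big(f^k1_{B_{r/\epsilon_k}}\big)(y)+\psi_r^k(\epsilon_ky).
\end{equation}
The function $\psi_1^k$ is harmonic in $B_1$ and vanishes at $0$. By $(iii)$ and $(v)$, $\int\log|x-\xi|\,g^k(\xi)\,d\xi$ is bounded for $|x|=1$. With $(iv)$, this shows that $\psi_1^k$ has bounded oscillation on $\partial B_1$. Hence it is bounded in $B_1$, and its gradient is bounded in $B_{1/2}$. The difference $\psi_r^k-\psi_1^k=A\,T(g^k1_{B_1\setminus B_r})$ vanishes at $0$ and has bounded gradient by $(v)$. Thus
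\begin{equation}\label{psi}
|\psi_r^k(x)|\le C_r|x|\quad\text{in }\overline B_1,\qquad|\nabla\psi_1^k|\le C\quad\text{in }B_{1/2}.
\end{equation}

\medskip
\noindent{\bf Step two: $b_i>2\mu_i$ for every $i$.}
This follows from the mass formula of \cite{LWY}, but a direct argument is short. Let $k\to\infty$ in (\ref{rep}), with $r=1$ and $y$ fixed. The masses are bounded and the kernel of $T$ tends to zero as $\eta\to\infty$, so
\begin{equation}\label{repv}
\tilde v=\tilde v(0)+A\,Tf .
\end{equation}
Lemma \ref{log} gives $\tilde v_i=-(b_i+o(1))\log|y|$ at infinity. Since $f_i$ is integrable, $b_i\ge2\mu_i$.

Suppose that $S=\{i:b_i=2\mu_i\}$ is not empty. Let $\bar v_i(\rho)$ be the mean of $\tilde v_i$ on $\partial B_\rho$, and let $t_j(\rho)=\frac1{2\pi}\int_{|y|>\rho}f_j$. For $j\notin S$ we have $t_j\le C\rho^{-c}$ with some $c>0$. For $j\in S$ we have $\sum_{i\in S}a_{ij}\ge0$. So (\ref{limit}) gives, for $\rho\ge1$,
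\[
\rho\frac d{d\rho}\sum_{i\in S}(\bar v_i+2\mu_i\log\rho)=\sum_{i\in S}\sum_ja_{ij}t_j\ge-C\rho^{-c}.
\]
Hence $\sum_{i\in S}(\bar v_i+2\mu_i\log\rho)$ is bounded below for $\rho\ge1$. By Jensen's inequality, the mean of $|y|^2\sum_{i\in S}f_i$ on $\partial B_\rho$ is then bounded away from zero. This contradicts the integrability of $f$.

\medskip
\noindent{\bf Step three: no further mass concentrates at $0$.}
Pass to a subsequence along which $g_i^k\,dx$ converges weakly to a measure $\nu_i$ for each $i$. By $(v)$, $\nu_i$ is the sum of an atom $2\pi\sigma_i\delta_0$ and an integrable density. Since $f_i^k\to f_i$ in $L^1_{loc}$, we have $\sigma_i\ge m_i$. We claim that $\sigma=m$.

Take $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$, and put
\[
X(x)=\chi(x/\rho)\,x,\qquad\Gamma(x,\xi)=\frac{(X(x)-X(\xi))\cdot(x-\xi)}{|x-\xi|^2}.
\]
Both $\dv X$ and $\Gamma$ are bounded independently of $\rho$, and $\Gamma=1$ on $B_\rho\times B_\rho$. In $B_1$,
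\[
\nabla\log g_i^k=2\gamma_i\frac x{|x|^2}+\nabla\theta_i^k-\frac1{2\pi}\sum_ja_{ij}\int\frac{x-\xi}{|x-\xi|^2}\,g_j^k(\xi)\,d\xi,
\]
where $\theta_i^k=\log h_i^k+(\psi_1^k)_i$ has bounded gradient in $B_{1/2}$. Let $\rho<\frac14$. For fixed $k$, we have $g_i^k=O(|x|^{2\gamma_i})$, and $|x|\int|x-\xi|^{-1}g_j^k\,d\xi$ is bounded on $B_{2\rho}$. So $\int\dv(g_i^kX)=0$, and Fubini's theorem applies. Summing over $i$ and symmetrizing the double integral gives
\begin{equation}\label{poh}
\sum_i\int\big(\dv X+2\gamma_i\chi(x/\rho)+X\cdot\nabla\theta_i^k\big)g_i^k
=\frac1{4\pi}\sum_{i,j}a_{ij}\iint\Gamma(x,\xi)\,g_i^k(x)g_j^k(\xi).
\end{equation}
The term containing $\theta_i^k$ is $O(\rho)$, uniformly in $k$. The kernel $\Gamma$ is continuous off the set $\{x=\xi\ne0\}$, which is null for $\nu_i\otimes\nu_j$. So we may let $k\to\infty$ in the other terms. When we then let $\rho\to0$, only the atoms survive, and
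\[
\sigma\cdot A\sigma=4\mu\cdot\sigma .
\]
By (\ref{repv}), identity (\ref{poh}) also holds with $f$ in place of $g^k$, for every $\rho$ and without the term in $\theta_i^k$. Letting $\rho\to\infty$ gives $m\cdot Am=4\mu\cdot m$. Subtracting the two identities, we obtain
\[
(\sigma-m)\cdot A(\sigma-m)+2(\sigma-m)\cdot(b-2\mu)=0 .
\]
The second term is nonnegative and $A$ is positive definite. Hence $\sigma=m$.

\medskip
\noindent{\bf Step four: conclusion.}
Choose $0<\kappa<\min\{1,\mu_1,\dots,\mu_n\}$ with $2\kappa\le b_i-2\mu_i$ for all $i$. Let $\delta>0$. Since $\sigma=m$, there are $L\ge1$ and $r<1$ such that, for all $i$ and all large $k$,
\[
\Big|\int_{B_L}f_i^k-2\pi m_i\Big|\le\delta,\qquad\int_{L<|y|<r/\epsilon_k}f_i^k\le\delta .
\]
Define, on all of $\R^2$,
\[
w^k=\tilde v^k(0)+A\,T\big(f^k1_{B_{r/\epsilon_k}}\big),\qquad
K_i^k(y)=\begin{cases}h_i^k(\epsilon_ky)\,e^{(\psi_r^k)_i(\epsilon_ky)},&|y|<r/\epsilon_k,\\ 0,&|y|\ge r/\epsilon_k.\end{cases}
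\]
Then (\ref{w1}), (\ref{w2}) and the bound on $K_i^k$ in (\ref{w3}) follow from (\ref{rep}), (\ref{psi}) and $(i)$. By Lemma \ref{log},
\[
w_i^k\le-(b_i-c_1\delta)\log(2+|y|)+C\qquad\text{in }\R^2,
\]
where $c_1$ depends only on $\gamma_1,\dots,\gamma_n$. Taking $\delta=\kappa/c_1$ gives
\[
|y|^{2\mu_i}e^{w_i^k}\le C|y|^{2\mu_i}(2+|y|)^{-2\mu_i-\kappa}\le C\omega .
\]
This completes the proof of Proposition \ref{decay}. \qed

\end{document}
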